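\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Mul}{\mathbf{S}\text{-}\mathbf{SymMulticat}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\hN}{\widehat{N}}

\begin{document}

\title[Simplicial multicategories and mapping path objects]
{The model structure on simplicial multicategories via mapping path objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that symmetric simplicial multicategories, with the
Dwyer-Kan equivalences, form a right proper and cofibrantly generated model
category. The proof rests on one explicit factorization. It computes no
pushouts, and it uses neither Bergner's model structure nor the model
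structure for a fixed set of objects.
\end{abstract}

\maketitle

\section{Introduction}

A symmetric multicategory, or coloured operad, consists of objects and of
operations with finitely many inputs and one output. Operations can be
substituted into one another, and their inputs can be permuted. In a
simplicial multicategory $M$ the operations with inputs $a_1,\dots,a_k$ and
output $b$ form a simplicial set $M(a_1,\dots,a_k;b)$. The components of the
simplicial sets $M(a;b)$ are the arrows of a category $\pi_0M$. A map of
simplicial multicategories is a weak equivalence, or Dwyer-Kan equivalence,
if it is a weak homotopy equivalence on all simplicial sets of operations and
is essentially surjective on $\pi_0$. We give a new proof of the following
theorem of A.~E.~Stanculescu \cite[Theorem 3.5]{St}.

\medskip
\textbf{Theorem.} (Theorem \ref{main}) \emph{These maps are the weak
equivalences of a right proper, cofibrantly generated model structure on
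simplicial multicategories. Its fibrations are the maps which are Kan
fibrations on operations and isofibrations on $\pi_0$.}
\medskip

The proof in \cite{St} shows that pushouts of the generating trivial
cofibrations are weak equivalences. It has four main ingredients: Bergner's
model structure on simplicial categories with its generating intervals
\cite{Be}, the model structure on multicategories with a fixed set of objects
\cite{BM2}, the cofibrancy of endomorphism monoids in a cofibrant simplicial
category, and a description of the pushout of a multicategory along a full
inclusion of categories. The proofs of Cisinski and Moerdijk
\cite[Theorem 1.14]{CM} and of Robertson \cite{Ro} also go through Bergner's
intervals and the model structure with fixed objects. Caviglia \cite{Ca} and
Yau \cite{Ya} treat more general enrichments, building on the homotopy theory
of enriched categories.

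Our proof needs none of the four ingredients, and the only model structure it
assumes is the one on simplicial sets. We write down a factorization of any
map $f:M\to N$ as a weak equivalence followed by a fibration (Lemma
\ref{fact}), and deduce the theorem formally. The objects of the middle term
are the equivalences $u:f(a)\to b$. Its operations should be squares which
commute up to a given homotopy, and the difficulty is to compose these in a
strictly associative and equivariant way. We do it by replacing $u$ with its
mapping path object $f(a)\leftarrow Z_u\to b$, formed in topological
presheaves on $N$. Homotopy commutative squares are then replaced by strictly
commutative maps of spans, which compose componentwise.

The tools are classical. Using path objects to avoid pushouts goes back to
Quillen \cite[II.4]{Qu}, and Berger and Moerdijk did so for operads with fixed
objects \cite{BM1,BM2}. Path objects have been constructed for dg categories
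by Tabuada \cite{Ta}, for categories enriched over a base with a cocategory
interval by Stanculescu \cite{St2}, and for topological categories by Amrani
\cite{Am}. Closest to our construction are the endomorphism operad of a map
\cite[proof of Theorem 3.5]{BM1} and Lurie's use of spans to build a path
object for the fibrant-cofibrant objects of an enriched model category
\cite[A.3.4]{Lu}. The derivation of the lifting axiom from a factorization is
dual to an argument usually attributed to Joyal. What appears to be new is the
construction in Lemma \ref{fact}, which requires no fibrancy or cofibrancy
hypothesis, and its use to prove the theorem.

Section 2 fixes notation and recalls the Yoneda embedding of a multicategory.
Section 3 proves the theorem and then the factorization lemma.

\section{Review of simplicial multicategories and presheaves}

We write $\mathbf{S}$ for the category of simplicial sets. We use two standard
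facts about it; see \cite[13.1, 13.3]{Hi} for the first and the Factorization
Lemma of \cite{Br} for the second.

\begin{itemize}
\item[(S1)] The pullback of a weak homotopy equivalence along a Kan fibration
is a weak homotopy equivalence. Consequently, an objectwise weak homotopy
equivalence between two diagrams $\bullet\to\bullet\leftarrow\bullet$ whose
right legs are Kan fibrations induces a weak homotopy equivalence of pullbacks.
\item[(S2)] Let $A\to K$ be a map of Kan complexes and let
$L=A\times_KK^{\Delta^1}$, formed using evaluation at $0$. Then the projection
$L\to A$ is a trivial fibration, and evaluation at $1$ is a Kan fibration
$L\to K$.
\end{itemize}

\subsection{Simplicial multicategories}
All multicategories are symmetric and may have operations of every arity
$k\geq0$; see \cite[Section 2]{EM1} for the axioms. The small simplicial ones
form a category $\Mul$. They are the models of a finitary essentially
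algebraic theory, with a sort for the objects and, for each $k$ and $n$, a sort
for the $n$-simplices of $k$-ary operations. So $\Mul$ is locally presentable
\cite[Theorem 3.36]{AR}. In particular it is complete and cocomplete, and the
small object argument applies to every set of maps.

A map $f:M\to N$ has a property {\bf locally} if all the maps
\[
M(a_1,\dots,a_k;b)\longrightarrow N(fa_1,\dots,fa_k;fb)
\]
have it. Let $\cI$ be the multicategory with one object and only its identity
operation. For a simplicial set $K$, let $G_k[K]$ be the multicategory on the
objects $0,\dots,k$ freely generated by a simplicial set $K$ of operations
$(1,\dots,k)\to0$. A map has the right lifting property with respect to
$G_k[K]\to G_k[K']$ for all $k$ exactly when it locally has the right lifting
property with respect to $K\to K'$.

An {\bf equivalence} $u:a\to b$ in $M$ is a vertex of $M(a;b)$ whose class
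$[u]$ is invertible in $\pi_0M$. Vertices in the same component act by
homotopic maps. Hence composition with an equivalence, at an input or at the
output, is a weak homotopy equivalence between simplicial sets of operations.
Conversely, if $u$ induces a weak homotopy equivalence $M(c;a)\to M(c;b)$ for
every $c$, then $u$ is an equivalence, by the Yoneda lemma in $\pi_0M$.

\subsection{Presheaves}
Let $\Top$ be the cartesian closed category of compactly generated weak
Hausdorff spaces. Geometric realization and the singular complex preserve
finite products, so they can be applied locally to multicategories. Put
$RM=\Sing|M|$. Its simplicial sets of operations are Kan complexes. The unit
$\eta:M\to RM$ is the identity on objects and locally a weak homotopy
equivalence.

Fix $N$ in $\Mul$, and let $\cC$ be the symmetric monoidal envelope of $|N|$
(cf.\ \cite[Section 4]{EM2}). This is the topological category whose objects
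are the finite strings of objects of $N$, with
\[
\cC\bigl((a_1,\dots,a_k),(b_1,\dots,b_l)\bigr)=
\coprod_{\theta:\{1,\dots,k\}\to\{1,\dots,l\}}\ \prod_{j=1}^{l}
\bigl|N\bigl((a_i)_{\theta(i)=j};b_j\bigr)\bigr|.
\]
Composition comes from that of $N$, and the tensor product is concatenation.

A {\bf presheaf} is a continuous functor $\cC^{op}\to\Top$. An operation
$(F_1,\dots,F_k)\to F$ between presheaves is a family of continuous maps
\[
F_1(c_1)\times\dots\times F_k(c_k)\longrightarrow
F(c_1\otimes\dots\otimes c_k),
\]
natural in $c_1,\dots,c_k\in\cC$. For $k=0$ this is a point in the value of
$F$ at the empty string. The operations form a subspace of a product of
mapping spaces. They compose by substitution, and their inputs are permuted
using the symmetry of $\cC$. This is the topological multicategory which
underlies Day's convolution product \cite{Da}. Applying $\Sing$ to it gives a
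simplicial multicategory $\hN$. It has a proper class of objects, and its
simplicial sets of operations are small Kan complexes.

For an object $a$ of $N$ we denote the presheaf $\cC(-,a)$ again by $a$. A
point $n$ of $|N(a_1,\dots,a_k;b)|=\cC((a_1,\dots,a_k),b)$ gives the operation
\begin{equation}\label{yoneda}
(x_1,\dots,x_k)\longmapsto n\circ(x_1\otimes\dots\otimes x_k)
\end{equation}
from $(a_1,\dots,a_k)$ to $b$. This respects identities, composition and
permutations. By the Yoneda lemma it is a homeomorphism on spaces of
operations, with inverse given by evaluation at the identities. We may
therefore regard $RN$ as a full submulticategory of $\hN$. The composite
\[
e:N\overset{\eta}{\longrightarrow}RN\subset\hN
\]
is locally a weak homotopy equivalence. We omit $e$ from the notation for
objects and vertices.

The {\bf mapping path object} of a vertex $u$ of $N(a;b)$ is the presheaf
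\[
Z_u(c)=\{(x,\gamma)\in\cC(c,a)\times\cC(c,b)^{[0,1]}\ :\ \gamma(0)=ux\}.
\]
It comes with maps $p:Z_u\to a$ and $q:Z_u\to b$, given by $p(x,\gamma)=x$ and
$q(x,\gamma)=\gamma(1)$.

\begin{lemma}\label{path}
(1) For every string $\mathbf{F}$ of presheaves there is an isomorphism
\[
\hN(\mathbf{F};Z_u)\cong
\hN(\mathbf{F};a)\times_{\hN(\mathbf{F};b)}\hN(\mathbf{F};b)^{\Delta^1},
\]
where the pullback is formed using $u$ and evaluation at $0$. Composition with
$p$ corresponds to the first projection, and composition with $q$ to
evaluation at $1$.

(2) The map $p$ is an equivalence in $\hN$, and $[q]=[u][p]$.

(3) The assignment $a\mapsto Z_{1_a}$ extends to a map $d:N\to\hN$ such that
\[
p\circ d(n)=e(n)\circ(p,\dots,p),\qquad q\circ d(n)=e(n)\circ(q,\dots,q).
\]
\end{lemma}

\begin{proof}
(1) By the exponential law, the space of operations $\mathbf{F}\to Z_u$ is
homeomorphic to the space of pairs consisting of an operation
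$\phi:\mathbf{F}\to a$ and a path of operations $\mathbf{F}\to b$ starting at
$u\phi$. Now apply $\Sing$, which preserves pullbacks and takes $X^{[0,1]}$ to
$(\Sing X)^{\Delta^1}$.

(2) Constant paths give $i:a\to Z_u$ with $pi=1$ and $qi=u$. The maps
$(x,\gamma)\mapsto(x,\gamma(t\cdot-))$, for $t\in[0,1]$, form a path from $ip$
to the identity.

(3) We have $Z_{1_a}=\cC(-,a)^{[0,1]}$. Let a point $n$ of
$|N(a_1,\dots,a_k;b)|$ send the paths $\gamma_1,\dots,\gamma_k$ to the path
$t\mapsto n\circ(\gamma_1(t)\otimes\dots\otimes\gamma_k(t))$. This is
continuous, and for each $t$ it is formula \eqref{yoneda}. So it defines a map
of topological multicategories. To obtain $d$, apply $\Sing$ and precompose
with $\eta$. The two equations are the cases $t=0$ and $t=1$.
\end{proof}

\section{The Dwyer-Kan model structure}

A functor $g$ is an {\bf isofibration} if every isomorphism with source $g(x)$
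is the image of an isomorphism with source $x$. Taking inverses gives the
equivalent condition on targets.

\begin{defn}\label{classes}
\cite[Definition 12.1]{EM1}, \cite[Definition 3.3]{St}
A map $f$ of $\Mul$ is

1. a {\bf weak equivalence} if it is locally a weak homotopy equivalence and
$\pi_0f$ is essentially surjective;

2. a {\bf fibration} if it is locally a Kan fibration and $\pi_0f$ is an
isofibration;

3. a {\bf trivial fibration} if it is both.
\end{defn}

\begin{lemma}\label{basic}
(1) Weak equivalences have the two out of three property. Weak equivalences
and fibrations are each closed under composition and retracts.

(2) The trivial fibrations are the maps which are surjective on objects and
locally trivial fibrations.

(3) Any pullback of a fibration is a fibration. The pullback of a weak
equivalence along a fibration is a weak equivalence.
\end{lemma}

\begin{proof}
(1) A weak equivalence induces an equivalence of categories on $\pi_0$. The
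claims thus follow from the same facts for simplicial sets and categories,
except for one point: if $f:M\to N$ and $gf$ are weak equivalences, we must
show that $g$ is a weak homotopy equivalence on every $N(b_1,\dots,b_k;b)$.
This is clear for objects in the image of $f$. In general, choose equivalences
$fa_i\to b_i$ and $b\to fa$. Composing with them, and with their images under
$g$, reduces the claim to the case of $N(fa_1,\dots,fa_k;fa)$.

(2) A fully faithful functor is an essentially surjective isofibration if and
only if it is surjective on objects.

(3) Let $g:X\to Y$ be a fibration. Every equivalence $w:gx\to y$ is the image
of an equivalence $x\to x'$. Indeed, $[w]$ lifts to an isomorphism $x\to x'$
of $\pi_0X$, and since $X(x;x')\to Y(gx;y)$ is a Kan fibration, that
isomorphism has a representative lying over $w$.

Let $h:B\to Y$ be any map and put $Q=B\times_YX$. Objects and operations of
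$Q$ are computed by pullback, so $Q\to B$ is locally a Kan fibration. Given an
object $(b,x)$ of $Q$ and an equivalence $v:b\to b'$, lift $hv$ to an
equivalence $\xi:x\to x'$. By (S1), composition with $(v,\xi)$ is a weak
homotopy equivalence $Q(c;(b,x))\to Q(c;(b',x'))$ for every $c$. So $(v,\xi)$
is an equivalence over $v$, and $Q\to B$ is a fibration.

If $h$ is a weak equivalence, then $Q\to X$ is locally a weak homotopy
equivalence by (S1). Given an object $x$ of $X$, choose an equivalence
$gx\to hb$ and lift it to an equivalence $x\to x'$. Then $x'$ is the image of
the object $(b,x')$ of $Q$. So $Q\to X$ is a weak equivalence.
\end{proof}

\begin{theorem}\label{main}
The weak equivalences and fibrations of Definition \ref{classes} are those of
a right proper, cofibrantly generated model structure on $\Mul$.
\end{theorem}

\begin{proof}
We use Lemma \ref{fact} below: every map is a weak equivalence followed by a
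fibration. Define the cofibrations by the left lifting property with respect
to the trivial fibrations. Limits and colimits exist by 2.1, and cofibrations
are closed under retracts. The other retract axioms, the two out of three
axiom and right properness are in Lemma \ref{basic}.

\emph{Factorizations.} By Lemma \ref{basic}(2), the trivial fibrations are the
maps with the right lifting property with respect to the set
\[
\mathrm{I}=\{\emptyset\to\cI\}\cup
\{G_k[\partial\Delta^n]\to G_k[\Delta^n]\}_{k,n\geq0}.
\]
The small object argument factors every map as a cofibration followed by a
trivial fibration. For the other factorization, write $f=gj$ with $j$ a weak
equivalence and $g$ a fibration. Then write $j=ti$ with $i$ a cofibration and
$t$ a trivial fibration. The map $i$ is a weak equivalence and $gt$ is a
fibration.

\emph{Lifting.} One lifting axiom holds by definition. For the other, consider
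a commutative square from a trivial cofibration $i:A\to B$ to a fibration
$X\to Y$. Factor $A\to B\times_YX$ as a weak equivalence $A\to P$ followed by
a fibration. The composite $P\to B\times_YX\to B$ is a fibration by Lemma
\ref{basic}, and a weak equivalence by two out of three. Since $i$ is a
cofibration, this trivial fibration has a section $B\to P$ under $A$. The
composite $B\to P\to X$ is the required lift. We now have a model structure.

\emph{Cofibrant generation.} Call a simplicial multicategory countable if it
has countably many objects and simplices. Up to isomorphism there is only a set
of maps $\cI\to D$ with $D$ countable. Factor each of them as a trivial
cofibration $\cI\to H$ followed by a fibration $H\to D$. Let $\mathrm{J}$
consist of these maps $\cI\to H$ and of the maps
$G_k[\Lambda^n_l]\to G_k[\Delta^n]$, for all $k\geq0$ and all horns.

Every fibration has the right lifting property with respect to $\mathrm{J}$.
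Conversely, suppose that $g:X\to Y$ has this property. Then $g$ is locally a
Kan fibration. Let $w:gx\to y$ be an equivalence. Finitely many vertices and
edges witness that $[w]$ is invertible, so $w$ is already an equivalence in a
countable submulticategory $D\subset Y$. Take the chosen factorization of
$gx:\cI\to D$, and a lift $\ell$ in the diagram
\[
\xymatrix{
\cI \ar[rr]^{x} \ar[d] & & X \ar[d]^{g}\\
H \ar[r] \ar@{-->}[urr]^{\ell} & D \ar[r] & Y.
}
\]
As $H\to D$ is a fibration, $[w]$ lifts to an isomorphism of $\pi_0H$ whose
source is the object $\cI\to H$. Its image under $\ell$ is an isomorphism over
$[w]$ with source $x$. So $g$ is a fibration, and $\mathrm{I}$ and
$\mathrm{J}$ are generating sets.
\end{proof}

Simplicial categories form the slice of $\Mul$ over $\cI$, so the existence of
Bergner's model structure follows from the theorem. One can also recover the
generating set used in \cite{St}, although the theorem does not require it. By
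\cite[Propositions 2.3 and 2.5]{Be}, a local Kan fibration of simplicial
categories is an isofibration on $\pi_0$ if and only if it has the right
lifting property with respect to the maps $\cI\to\mathcal{H}$, where
$\mathcal{H}$ is a countable cofibrant simplicial category on two objects with
weakly contractible function complexes. Applying this to underlying
categories shows that these maps can replace our maps $\cI\to H$ in
$\mathrm{J}$.

It remains to construct the factorization, using only Section 2 and Lemma
\ref{basic}(1).

\begin{lemma}\label{fact}
Every map $f:M\to N$ of $\Mul$ factors as a weak equivalence $j:M\to P$
followed by a fibration $g:P\to N$.
\end{lemma}

\begin{proof}
Let $\bar f$ be the composite of $Rf:RM\to RN$ with the inclusion
$RN\subset\hN$. Thus $\bar f\eta=ef$.

\emph{Construction.} An object of $P$ is a triple $s=(a,b,u)$, where $a$ is an
object of $M$ and $u:fa\to b$ is an equivalence in $N$. It determines a span
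\[
fa\overset{p}{\longleftarrow}Z_u\overset{q}{\longrightarrow}b
\]
in $\hN$, and both legs are equivalences by Lemma \ref{path}(2). Given further
objects $s_i=(a_i,b_i,u_i)$ with legs $p_i$ and $q_i$, for $1\leq i\leq k$,
write $\mathbf{s}$, $\mathbf{a}$, $\mathbf{b}$, $\mathbf{Z}$ for the strings
$(s_i)$, $(a_i)$, $(b_i)$, $(Z_{u_i})$. Let
\[
P(\mathbf{s};s)\subset
RM(\mathbf{a};a)\times\hN(\mathbf{Z};Z_u)\times N(\mathbf{b};b)
\]
consist of the triples of simplices $(m,z,n)$ such that
\begin{equation}\label{span}
p\circ z=\bar f(m)\circ(p_1,\dots,p_k),\qquad
q\circ z=e(n)\circ(q_1,\dots,q_k).
\end{equation}
These equations hold for identities, and they are preserved by componentwise
composition and permutation of inputs. So $P$ is a small simplicial
multicategory, with projections $r:P\to RM$ and $g:P\to N$. By Lemma
\ref{path}(3), the formulas
\[
j(a)=(a,fa,1_{fa}),\qquad j(m)=(\eta m,\ d(fm),\ fm)
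\]
define a map $j:M\to P$. It satisfies $gj=f$ and $rj=\eta$.

\emph{Local properties.} Put $K=\hN(\mathbf{Z};b)$, and define
\begin{align*}
\alpha&:RM(\mathbf{a};a)\to K, &
\alpha(m)&=u\circ\bar f(m)\circ(p_1,\dots,p_k),\\
\beta&:N(\mathbf{b};b)\to K, &
\beta(n)&=e(n)\circ(q_1,\dots,q_k).
\end{align*}
The map $\beta$ is a weak homotopy equivalence, because $e$ is locally one and
the $q_i$ are equivalences. By Lemma \ref{path}(1), for given $m$ and $n$ a
solution $z$ of \eqref{span} is the same as a simplex of $K^{\Delta^1}$ with
ends $\alpha(m)$ and $\beta(n)$. So, if $L=RM(\mathbf{a};a)\times_KK^{\Delta^1}$
is formed using $\alpha$, the square in the diagram
\[
\xymatrix{
P(\mathbf{s};s) \ar[r] \ar[d]_{g} & L \ar[d]^{\mathrm{ev}_1} \ar[r] &
RM(\mathbf{a};a)\\
N(\mathbf{b};b) \ar[r]^-{\beta} & K
}
\]
is a pullback. The composite of the top row is $r$. Since $\alpha$ is a map of
Kan complexes, (S2) shows that $\mathrm{ev}_1$ is a Kan fibration and that
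$L\to RM(\mathbf{a};a)$ is a trivial fibration. Hence $g$ is locally a Kan
fibration, and by (S1) $r$ is locally a weak homotopy equivalence.

\emph{The map $j$ is a weak equivalence.} Since $rj=\eta$, the map $r$ is
surjective on objects, and so it is a weak equivalence. So is $\eta$, and
therefore so is $j$.

\emph{The functor $\pi_0g$ is an isofibration.} Let $s=(a,b,u)$ be an object of
$P$ and let $w:b\to b'$ be an equivalence in $N$. Put $s'=(a,b',wu)$, with legs
$p'$ and $q'$. As $\pi_0r$ is fully faithful, there is an equivalence
$(m,z,n):s\to s'$ with $[m]=1_a$. By \eqref{span} and Lemma \ref{path}(2), in
$\pi_0\hN$ we have
\[
[n][q]=[q'][z]=[wu][p'][z]=[wu][p]=[w][q].
\]
Now $[q]$ is invertible and $\pi_0e$ is faithful, so $[n]=[w]$ in $\pi_0N$.
Thus the class of $(m,z,n)$ is an isomorphism over $[w]$ with source $s$.
\end{proof}

\end{document}
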